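\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nb}{\overline{\mathbb N}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Binomial semirings in several variables:\\ an effective Nullstellensatz and a complete description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalinov and Mandelshtam proved that the semiring generated by the binomial coefficients of a complex number $\alpha$ is a ring exactly when $\alpha$ is algebraic and not a nonnegative integer, and they described this ring by valuations. We solve both problems for an arbitrary tuple $\alpha=(\alpha_1,\dots,\alpha_n)$. The semiring is a ring if and only if the variety of $\alpha$ has no point in $(\N\cup\{\infty\})^n$, where $\infty$ is approached through complex numbers whose argument tends to zero. We bound the degree of a representation of $-1$ explicitly and independently of heights. We also describe the semiring when it is not a ring, and show that membership in it is decidable. For $n=1$ we obtain a sharp degree bound.
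\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$ and $x=(x_1,\dots,x_n)$. For $k\in\N^n$ put $|k|=\sum k_i$ and
\[
b_k(x)=\binom{x_1}{k_1}\cdots\binom{x_n}{k_n}.
\]
Let $\alpha$ be an $n$-tuple in a commutative $\Q$-algebra; the main case is $\alpha\in\C^n$. Write $R_+(\alpha)$ for the $\N$-span and $R(\alpha)$ for the $\Z$-span of the elements $b_k(\alpha)$. Then $R_+(\alpha)$ is the semiring generated by all the $\binom{\alpha_i}{j}$. It is a ring, equal to $R(\alpha)$, exactly when it contains $-1$.

\subsection{Known results}

For $n=1$ this semiring was introduced by Harman and Kalinov \cite{HK}. They showed that it governs the symmetric monoidal functors between the Deligne categories $\Rep(S_t)$, and computed it for $\alpha\in\Q$. The strongest results we know of are those of Kalinov and Mandelshtam \cite[Theorems 1.3 and 1.4]{KM}, for a single number $\alpha\in\C$:
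\begin{enumerate}
\item[(KM1)] $R_+(\alpha)$ is a ring if and only if $\alpha$ is algebraic and $\alpha\notin\N$.
\item[(KM2)] In that case, $R_+(\alpha)$ consists of the $\beta\in\Q(\alpha)$ such that $\phi(\beta)\in\Z_p$ for every prime $p$ and every embedding $\phi:\Q(\alpha)\to\Q_p$ with $\phi(\alpha)\in\Z_p$.
\end{enumerate}
Their proof of (KM1) constructs a representation of $-1$. No bound on its degree is stated, and the parameters of the construction grow with the coefficients of the minimal polynomial.

\subsection{New results}

Let $I=\{f\in\Q[x]:f(\alpha)=0\}$. Every ideal of $\Q[x]$ arises in this way. Let $V\subset\C^n$ and $V(\Z_p)\subset\Z_p^n$ be the zero sets of $I$. Put $\Nb=\N\cup\{\infty\}$, and order $\Nb^n$ coordinatewise.

\begin{definition}
A \emph{witness} for $m\in\Nb^n$ is a sequence of points $z\in V$ along which
\[
z_i=m_i\quad\text{if }m_i<\infty,\qquad\qquad |z_i|\to\infty\ \text{ and }\ \arg z_i\to0\quad\text{if }m_i=\infty .
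\]
Let $X=X(\alpha)$ be the set of $m\in\Nb^n$ that have a witness.
\end{definition}

For an integer $N\ge1$ and $0<\theta\le1$, put
\[
\Omega(N,\theta)=\N\cup\{z\in\C:|z|\ge N,\ |\arg z|\le\theta\}.
\]

\begin{main}\label{A}
The following are equivalent:
\begin{enumerate}
\item[(i)] $R_+(\alpha)$ is a ring;
\item[(ii)] $X(\alpha)=\emptyset$;
\item[(iii)] $V\cap\Omega(N,\theta)^n=\emptyset$ for some $N$ and $\theta$.
\end{enumerate}
Suppose that $I$ is prime, as it is for $\alpha\in\C^n$, and let $\delta$ be the degree of $V$. If (iii) holds, then
\[
-1=\sum_{|k|\le D}a_kb_k(\alpha)\quad\text{with }a_k\in\N,\qquad D=N\,(3n/\theta)^{121\,n\delta}.
\]
\end{main}

The bound does not involve the coefficients of the equations of $V$. It is linear in $N$ and polynomial in $1/\theta$. At least linear growth in each of these is necessary (Section~\ref{sA}). We have not optimized the exponent, and we do not know whether the dependence on $\delta$ can be made polynomial for fixed $n\geq2$.

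The next theorem describes $R_+(\alpha)$ whether or not it is a ring. Put
\[
\Lambda=\{k\in\N^n:k\le m\text{ for some }m\in X\},
\]
and let $I_\Lambda\subset\Q[x]$ be the ideal of polynomials vanishing on $\Lambda$. Call $f\in\Q[x]$ \emph{locally integral} if $f(V(\Z_p))\subset\Z_p$ for every prime $p$. We set $\deg0=0$.

\begin{main}\label{B}
There is a constant $C=C(\alpha)$ such that the following hold for every $f\in\Q[x]$.
\begin{enumerate}
\item[(a)] $f(\alpha)\in R(\alpha)$ if and only if $f$ is locally integral.
\item[(b)] Both $f(\alpha)$ and $-f(\alpha)$ lie in $R_+(\alpha)$ if and only if $f$ is locally integral and $f\in I+I_\Lambda$.
\item[(c)] $f(\alpha)\in R_+(\alpha)$ if and only if $f$ is locally integral and there are $a_k\in\N$ with
\begin{equation}\label{cong}
f\equiv\sum_{k\in\Lambda,\ |k|\le C(1+\deg f)}a_kb_k\pmod{I+I_\Lambda}.
\end{equation}
\end{enumerate}
\end{main}

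\begin{main}\label{Cc}
There is an algorithm which, given generators of $I$ and a polynomial $f$, decides whether $R_+(\alpha)$ is a ring, computes $\Lambda$ and $C$, and decides whether $f(\alpha)\in R_+(\alpha)$.
\end{main}

Thus the emptiness of $X$ is decidable, although the emptiness of $X\cap\N^n=V\cap\N^n$ is Hilbert's tenth problem.

For a single complex number, Theorems~\ref{A} and~\ref{B} reduce to (KM1) and (KM2). Indeed, if $\alpha$ is transcendental then $V=\C$ and $X=\Nb$. If $\alpha$ is algebraic then $V$ is finite and $X=V\cap\N$. In the algebraic case we also sharpen (KM1) itself.

\begin{main}\label{D}
Let $\alpha\notin\N$ be an algebraic number of degree $d$. Let $N$ be the least element of $\N$ that exceeds the real part of every conjugate of $\alpha$. For every $D\ge N+d$, the $\N$-span of $\binom\alpha0,\dots,\binom\alpha D$ is a group; in particular it contains $-1$. For every $N\ge0$ and $d\ge1$ there is such an $\alpha$ for which the span with $D=N+d-1$ does not contain $-1$.
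\end{main}

\paragraph{Examples.} Let $t$ be transcendental.
\begin{enumerate}
\item For $\alpha=(t,1/(2t))$, the variety is $2x_1x_2=1$ and $X=\emptyset$. So $R_+(\alpha)$ is a ring, although neither coordinate is algebraic. It equals $\{f\in\Q[t,t^{-1}]:f(\Z_p^\times)\subset\Z_p\text{ for all odd }p\}$.
\item For $\alpha=(t,t+\sqrt{-1})$, the variety $(x_1-x_2)^2+1=0$ has no real points. Nevertheless $(\infty,\infty)\in X$. So $\Lambda=\N^2$, and no nonzero element of $R_+(\alpha)$ has its negative in $R_+(\alpha)$. The criterion therefore needs complex points.
\item For $\alpha=(t,-t)$ we have $X=\{(0,0)\}$. So $R_+(\alpha)$ consists of the integer-valued polynomials $f(t)$ with $f(0)\ge0$.
\end{enumerate}

\subsection{Method and related work}

There is a qualitative theory of positivity in the \emph{monomial} basis. Handelman \cite{H} determined which polynomials have a nonzero multiple with nonnegative coefficients. Einsiedler and Tuncel \cite{ET} determined which ideals contain a nonzero polynomial with nonnegative coefficients, in terms of positive zeros of initial ideals. Their theorem suggested the form of Theorem~\ref{A}, but we do not use it. Explicit bounds are known on compact sets, for example \cite{PR} for P\'olya's theorem and \cite{HVZ} for Handelman-type certificates.

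We need a bound on an unbounded orthant which is uniform over all varieties of a given degree. Section~\ref{sP} proves a quantitative form of Handelman's theorem. Section~\ref{sC} uses the Chow form of $V$ to find elements of $I$ to which it applies. Section~\ref{sA} passes from monomials to binomials by an induction over coordinate slices. The remaining sections prove Theorems~\ref{B}--\ref{D}.

\section{Preliminaries}

We use the following standard facts (see \cite{CC,KM}).
\begin{enumerate}
\item[(F1)] The $b_k$ form a $\Q$-basis of $\Q[x]$, and a $\Z$-basis of the ring $\Int(\Z^n)$ of integer-valued polynomials. The coefficient of $b_k$ in $f$ is an integer combination of the values $f(l)$ with $l\in\N^n$, $l\le k$.
\item[(F2)] The $\N$-span of the $b_k$ is closed under multiplication. In particular it contains every monomial.
\item[(F3)] $b_k(x)\,b_l(x-k)=\binom{k+l}{k}b_{k+l}(x)$, where $\binom{k+l}{k}=\prod_i\binom{k_i+l_i}{k_i}$.
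\item[(F4)] If $|j|\le D$ and $-b_j(\alpha)$ is a nonnegative rational combination of the $b_k(\alpha)$ with $|k|\le D$, then it is an $\N$-combination of them. To see this, multiply by a common denominator $q$ and add $(q-1)b_j(\alpha)$.
\end{enumerate}

For real $T\ge1$ let $\Sigma_T=\{z\in\C:\re z\ge T(1+|\im z|)\}$. These sets decrease as $T$ grows. A sequence satisfies $|z|\to\infty$ and $\arg z\to0$ exactly when it eventually lies in each $\Sigma_T$. Hence $m\in X$ if and only if
\[
W_m(T)=\{z\in V: z_i=m_i\text{ if }m_i<\infty,\ \ z_i\in\Sigma_T\text{ if }m_i=\infty\}
\]
is nonempty for all $T$.

\begin{lemma}\label{X}
\begin{enumerate}
\item[(a)] $X=\emptyset$ if and only if $V\cap\Omega(N,\theta)^n=\emptyset$ for some $N,\theta$. This is also equivalent to $V\cap(\N\cup\Sigma_T)^n=\emptyset$ for some integer $T\geq1$.
\item[(b)] $X$ has finitely many maximal elements, and every element lies below one of them.
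\item[(c)] For $k\in\N^n$, we have $k\in\Lambda$ if and only if $X(\alpha-k)\ne\emptyset$.
\item[(d)] Along a witness for $m$ we have $b_k(z)=0$ if $k\not\le m$. If $k\le m$, there is a real $c>0$ with
\[
b_k(z)=(c+o(1))\prod_{i:\,m_i=\infty}|z_i|^{k_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A witness eventually lies in each of the sets $\Omega(N,\theta)^n$ and $(\N\cup\Sigma_T)^n$. For the converse, note that $\N\cup\Sigma_T\subset\Omega(T,1/T)$, and suppose that $z^{(\nu)}\in V\cap\Omega(\nu,1/\nu)^n$ for every $\nu\ge1$. On a subsequence, each coordinate is either bounded or tends to infinity in modulus. A bounded coordinate eventually lies in $\N$, so it is constant on a further subsequence. The other coordinates have argument tending to $0$. This gives a witness.

(b) Give $\Nb$ the topology of the one-point compactification. Suppose $m^{(\nu)}\in X$ and $m^{(\nu)}\to m$, and choose $z^{(\nu)}\in W_{m^{(\nu)}}(\nu)$. A tail of this sequence is a witness for $m$. So $X$ is closed, and hence contains the supremum of each of its nonempty chains. By Zorn's lemma every element lies below a maximal one. The maximal elements form an antichain. It is finite by Dickson's lemma, applied to each possible set of infinite coordinates.

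(c) The variety of $\alpha-k$ is $V-k$. Translating witnesses gives $X(\alpha-k)=\{m-k:m\in X(\alpha),\ m\ge k\}$.

(d) For finite $m_i$, the factor $\binom{m_i}{k_i}$ is zero if $k_i>m_i$ and positive otherwise. For $m_i=\infty$ we have $\binom{z_i}{k_i}/|z_i|^{k_i}\to1/k_i!$.
\end{proof}

\section{A quantitative form of Handelman's theorem}\label{sP}

For a real polynomial $f$, let $f^\#$ be obtained by replacing each coefficient with its absolute value.

\begin{lemma}\label{polya}
Let $0\ne f\in\R[y_1,\dots,y_n]$ have degree at most $d$ and exactly $s$ terms. Suppose that $f\ge\eta f^\#$ on $(0,\infty)^n$, where $0<\eta\le1$. Then $f\cdot(f^\#)^{M-1}$ has nonnegative coefficients for every integer
\[
M\ge(d+1)^{n+1}(12s/\eta)^6 .
\]
\end{lemma}

The proof moves along short integer relations, as in the proximity theorems of integer programming \cite{CGST}.

\begin{proof}
Write $f=\sum_{j=1}^s\epsilon_jc_jy^{u_j}$ with $c_j>0$ and $\epsilon_j=\pm1$. Put $\tilde u_j=(1,u_j)\in\Z^{n+1}$. These vectors have $\ell^1$-norm at most $d+1$. So all minors of the matrix they form have absolute value at most $\Delta=(d+1)^{n+1}$.

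Let $\ell(w)=\sum_j\epsilon_jw_j$ for $w\in\R^s$. For $a\in\N^s$ with $|a|=M$, let $P(a)=M!\prod_jc_j^{a_j}/a_j!$. The multinomial theorem gives
\[
f\cdot(f^\#)^{M-1}=\frac1M\sum_{|a|=M}P(a)\,\ell(a)\,y^{\sum a_ju_j}.
\]
Fix a nonempty fibre $A=\{a\in\N^s:\sum a_j\tilde u_j=(M,k)\}$. We show that $\sum_{a\in A}P(a)\ell(a)>0$.

Put $\rho=\eta M/(8s)$, so that $\Delta\le\rho\le M$. Call $a\in A$ \emph{good} if there is $\xi\in\R^{n+1}$ such that the numbers $w_j=c_j\exp\langle\tilde u_j,\xi\rangle$ satisfy $|w_j-a_j|\le2\rho$ for all $j$. Up to a common positive factor, the $w_j$ are the terms of $f^\#$ at a positive point. So $\ell(w)\ge\eta\sum w_j$, and every good $a$ satisfies
\begin{equation}\label{good}
\ell(a)\ge\eta(M-2s\rho)-2s\rho\ge\eta M/2 .
\end{equation}

Now suppose that $a$ is not good. Put $\lambda_j^+=\log((a_j+2\rho)/c_j)$ for all $j$, and $\lambda_j^-=\log((a_j-2\rho)/c_j)$ when $a_j>2\rho$. The system
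\[
\langle\tilde u_j,\xi\rangle\le\lambda_j^+\quad(\text{all }j),\qquad\langle\tilde u_j,\xi\rangle\ge\lambda_j^-\quad(a_j>2\rho)
\]
has no solution. Apply Farkas' lemma, and let $g_j$ be the difference of the two multipliers with index $j$. Since $\lambda_j^-<\lambda_j^+$, we obtain $g\in\R^s$ with
\begin{equation}\label{farkas}
\sum_jg_j\tilde u_j=0,\qquad a_j>2\rho\text{ whenever }g_j<0,\qquad\sum_{g_j>0}g_j\lambda_j^+<\sum_{g_j<0}|g_j|\lambda_j^- .
\end{equation}
Consider the linear relations among the $\tilde u_j$ whose $j$th entry, for each $j$, is zero or has the sign of $g_j$. They form a pointed polyhedral cone, on which the last inequality is linear. So we may take $g$ on an extreme ray. Such a relation has minimal support. By Cramer's rule it can be scaled to an integer vector with $\|g\|_\infty\le\Delta\le\rho$. After multiplying by a positive integer, we may assume $\rho/2\le\|g\|_\infty\le\rho$.

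Then $a+g\in A$. Also $\sum_{g_j>0}g_j\ge\rho/2$, because $\sum_j g_j=0$. Using \eqref{farkas}, we get
\begin{align*}
\log\frac{P(a+g)}{P(a)}
&\ge\sum_{g_j>0}g_j\log\frac{c_j}{a_j+\rho}+\sum_{g_j<0}|g_j|\lambda_j^-
\ \ge\ \sum_{g_j>0}g_j\log\frac{a_j+2\rho}{a_j+\rho}\\
&\ge\frac\rho2\log\Bigl(1+\frac{\rho}{2M}\Bigr)\ \ge\ \frac{\rho^2}{8M}=\frac{\eta^2M}{512s^2}=:\gamma .
\end{align*}

Let $P_*=\max_AP$. We have shown that $P(a)\le e^{-\gamma}P_*$ unless $a$ is good. In particular, a maximizer is good. Since $|\ell(a)|\le M$ and $\#A\le(M+1)^s$, inequality \eqref{good} gives
\[
\sum_{a\in A}P(a)\ell(a)\ge P_*M\bigl(\eta/2-(M+1)^se^{-\gamma}\bigr).
\]
Finally $\sqrt M\ge(12s/\eta)^3$, so $\gamma\ge3s\sqrt M$. On the other hand $s\log(M+1)+\log(2/\eta)\le2s\sqrt M$. Hence the right side is positive.
\end{proof}

\section{Positive polynomials from the Chow form}\label{sC}

For $J\subset\{1,\dots,n\}$ and a polynomial $h$, let $h|_J$ be obtained by setting the variables with index outside $J$ to zero. Put $O_J=\{y\in[0,\infty)^n:y_i=0\text{ for }i\notin J\}$.

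\begin{prop}\label{chow}
Let $I$ be prime, let $\delta$ be the degree of $V$, and let $0<\sigma\le1$. Suppose that for every $y\in O_J$ the variety $V$ is disjoint from
\[
K_y=\{z\in\C^n:\ z_i=0\ (i\notin J),\quad|z_i-y_i|\le\sigma(1+y_i)\ (i\in J)\}.
\]
Put $Q=(6n^3/\sigma)^{2n\delta}$. Then there is $h\in I$ of degree at most $Q^{20}$ such that $h|_J$ has nonnegative coefficients and positive constant term.
\end{prop}

Step 1 below is an elementary version of the comparison, due to Nesterenko and Philippon, between the Chow form and the distance to a variety (see \cite{NP}).

\begin{proof}
The projective closure $\overline V\subset\mathbb P^n$ has pure dimension $r<n$ and is defined over $\Q$. Put $e=(r+1)\delta\le n\delta$. Let $\Ch(u^0,\dots,u^r)$ be the Chow form of $\overline V$ \cite[Ch.~3]{GKZ}. It is a nonzero polynomial with rational coefficients, homogeneous of degree $\delta$ in each block $u^j=(u^j_0,\dots,u^j_n)$. It vanishes exactly when the linear forms $u^0,\dots,u^r$ have a common zero on $\overline V$.

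Fix all blocks but one. If the resulting form in the remaining block $u$ is nonzero, its zero set is a union of hyperplanes $u\cdot\zeta=0$ with $[\zeta]\in\overline V$. The form therefore factors as
\begin{equation}\label{factor}
\prod_{l=1}^\delta u\cdot\zeta^{(l)},\qquad[\zeta^{(l)}]\in\overline V .
\end{equation}

For $v,y\in\C^n$, let $L(v,y)=(-\sum_i v_iy_i,\,v_1,\dots,v_n)$. This linear form vanishes at $(1,y)$. Expand
\[
\Phi(v^0,\dots,v^r;y):=\Ch\bigl(L(v^0,y),\dots,L(v^r,y)\bigr)=\sum_a\varphi_a(y)\,v^a .
\]
There are at most $n^e$ monomials $v^a=\prod_{i,j}(v_i^j)^{a_i^j}$. Each $\varphi_a\in\Q[y]$ has degree at most $e$. It vanishes on $V$, so it lies in $I$. Define $w(a)\in\N^n$ by $w(a)_i=\sum_ja^j_i$, so that $|w(a)|=e$.

\medskip\noindent\emph{Step 1: two estimates.}
Let $y,t\in\R^n$ satisfy $0\le y_i\le t_i$ and $t_i>0$. Assume that $V$ misses the polydisc $\{z:|z_i-y_i|\le\sigma t_i\text{ for all }i\}$. Let
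\[
U=\{u\in\C^{n+1}:|u_0|\le1,\ |u_i|\le1/t_i\ (1\le i\le n)\},\qquad B=\max_{U^{r+1}}|\Ch|>0 .
\]
We claim that
\begin{equation}\label{two}
\sum_a\varphi_a^\#(y)\,t^{-w(a)}\le(2n)^eB,\qquad\sum_a|\varphi_a(y)|\,t^{-w(a)}\ge\Bigl(\frac\sigma{3n}\Bigr)^eB .
\end{equation}

By Cauchy's inequalities, each term of $\Ch^\#$ is at most $B$ when all blocks equal $(1,1/t_1,\dots,1/t_n)$. Since $\sum y_i/t_i\le n$, the first sum in \eqref{two} is at most the value of $\Ch^\#$ when all blocks equal $(n,1/t_1,\dots,1/t_n)$. The monomials of degree $\delta$ in $n+1$ variables, evaluated at $(n,1,\dots,1)$, have sum at most $(2n)^\delta$. This proves the first inequality.

For the second, start at a point of $U^{r+1}$ where $|\Ch|=B$. We replace the blocks one at a time by forms $L(v,y)$ with $|v_i|=1/t_i$. We show that this can be done so that each replacement multiplies $|\Ch|$ by at least $(\sigma/3n)^\delta$.

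At each stage the current value is nonzero, so \eqref{factor} applies to the block $u\in U$ that is to be replaced. For $\zeta=\zeta^{(l)}$, define $q=q^{(l)}\in\C^n$ by $q_i=(\zeta_i-y_i\zeta_0)/t_i$. Since $V$ misses the polydisc, $\|q\|_\infty\ge\sigma|\zeta_0|$; this is trivial when $\zeta_0=0$. Hence
\[
0<|u\cdot\zeta|\le|\zeta_0|+\sum_{i=1}^n|\zeta_i|/t_i\le(n+1)|\zeta_0|+n\|q\|_\infty\le\frac{3n}\sigma\|q\|_\infty .
\]
If $v_i=\omega_i/t_i$ with $|\omega_i|=1$, then $L(v,y)\cdot\zeta=\omega\cdot q$. Jensen's formula, applied in a variable $\omega_i$ for which $|q_i|$ is largest, shows that the mean of $\log|\omega\cdot q|$ over the torus is at least $\log\|q\|_\infty$. So some $\omega$ satisfies $\prod_l|\omega\cdot q^{(l)}|\ge\prod_l\|q^{(l)}\|_\infty$. This is the required replacement. After $r+1$ replacements we have $|\Phi|\ge(\sigma/3n)^eB$ at a point with all $|v^j_i|=1/t_i$. This proves \eqref{two}.

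Put $\eta=(\sigma/6n^3)^{2e}$. By \eqref{two} and the Cauchy--Schwarz inequality,
\begin{equation}\label{squares}
\sum_a\varphi_a(y)^2\,t^{-2w(a)}\ \ge\ n^{-e}\Bigl(\frac\sigma{3n}\Bigr)^{2e}B^2\ \ge\ \eta\sum_a\varphi_a^\#(y)^2\,t^{-2w(a)} .
\end{equation}

\medskip\noindent\emph{Step 2: passing to the slice.}
Let $\kappa$ be the total degree of $\Ch$ in the variables $u_i^j$ with $i\in\{1,\dots,n\}\setminus J$. Put $\kappa(a)=\sum_{i\notin J}w(a)_i$. If $y_i=0$ for $i\notin J$, the first entry of $L(v,y)$ does not involve the $v_i$ with $i\notin J$. Therefore $\varphi_a|_J=0$, and so $\varphi_a^\#|_J=0$, whenever $\kappa(a)>\kappa$. Define
\[
h_0=\sum_{\kappa(a)=\kappa}\varphi_a(y)^2\prod_{i\in J}(1+y_i)^{2e-2w(a)_i}\in I,\qquad f=h_0|_J .
\]

Fix $y\in O_J$. Take $t_i=1+y_i$ for $i\in J$, and $t_i=\tau$ for $i\notin J$. The closed set $V$ misses the compact set $K_y$, so Step 1 applies for all small $\tau>0$. Cauchy's inequality for a term of $\Ch$ attaining the degree $\kappa$ shows that $\tau^\kappa B$ is bounded below by a positive number independent of $\tau$. Multiply \eqref{squares} by $\tau^{2\kappa}\prod_{i\in J}(1+y_i)^{2e}$ and let $\tau\to0$. We obtain $f(y)>0$ and
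\[
f(y)\ge\eta\sum_{\kappa(a)=\kappa}\varphi_a^\#(y)^2\prod_{i\in J}(1+y_i)^{2e-2w(a)_i}\ge\eta f^\#(y).
\]
As $f$ involves only the variables in $J$, these inequalities hold on all of $[0,\infty)^n$.

\medskip\noindent\emph{Step 3: the degree.}
We have $\deg h_0\le2e+2en\le d:=4n^2\delta$, and
\[
(d+1)^{n+1}\le(5n^2\delta)^{2n}\le(5n^2)^{2n\delta}\le Q .
\]
So $f$ has at most $Q$ terms, and $d\le\sqrt Q$. Also $1/\eta\le Q$ and $12\le Q$. Lemma~\ref{polya} therefore applies to $f$ with $M=\lceil Q^{19}\rceil$. Take $h=h_0\cdot(f^\#)^{M-1}\in I$. Its degree is at most $dM\le Q^{20}$. Its restriction $h|_J=f\cdot(f^\#)^{M-1}$ has nonnegative coefficients and constant term $f(0)^M>0$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sA}

Conditions (ii) and (iii) are equivalent by Lemma~\ref{X}(a). If (i) holds, then $I$ contains a polynomial $1+\sum a_kb_k$ with $a_k\in\N$. By Lemma~\ref{X}(d), its real part is eventually at least $1$ along any witness. Since it vanishes on $V$, there is no witness. So (i) implies (ii).

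Assume (iii), and suppose first that $I$ is prime. Put $\sigma=\sin\theta$, let $Q$ be as in Proposition~\ref{chow}, and put $E=\lfloor Q^{20}\rfloor$. Let $\mathcal C_D$ be the set of nonnegative rational combinations of the $b_l(\alpha)$ with $|l|\le D$. For $k\in\N^n$ put
\[
\nu(k)=\sum_i\max(N+1-k_i,0).
\]
We prove by strong induction on $\nu(k)$ that
\begin{equation}\label{descent}
-b_k(\alpha)\in\mathcal C_{|k|+(\nu(k)+1)E}.
\end{equation}

Let $J=\{i:k_i\ge N+1\}$, and take $y\in O_J$ and $z\in K_y$. For $i\notin J$ we have $k_i+z_i=k_i\in\N$. For $i\in J$, the number $k_i+z_i$ is within $\sigma(1+y_i)$ of $k_i+y_i$. So its modulus is at least $k_i-1\ge N$. Its argument has absolute value at most $\theta$, because $\sigma(1+y_i)\le(k_i+y_i)\sin\theta$. Thus $k+z\in\Omega(N,\theta)^n$, and $V-k$ misses $K_y$.

Apply Proposition~\ref{chow} to $\alpha-k$. We obtain a polynomial $h=\sum_{|l|\le E}c_lb_l$ with rational $c_l$ and $h(\alpha-k)=0$. Its restriction $h|_J$ is the part of this sum in which $l$ is supported on $J$. By (F2), $c_l\ge0$ for all such $l$, and $c_0=h(0)>0$. Multiplying by $b_k(\alpha)$ and using (F3) gives
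\[
-c_0\,b_k(\alpha)=\sum_{0<|l|\le E}c_l\binom{k+l}{k}b_{k+l}(\alpha).
\]
The terms with $c_l\ge0$ lie in $\mathcal C_{|k|+E}$. If $c_l<0$, then $l_i>0$ for some $i\notin J$, so $\nu(k+l)<\nu(k)$. In particular there are no such terms when $\nu(k)=0$. By induction each such term lies in $\mathcal C_{|k|+E+\nu(k)E}$. This proves \eqref{descent}.

Take $k=0$. Since $\sin\theta\ge2\theta/\pi$, we have $6n^3/\sigma\le(3n/\theta)^3$, and so
\[
(\nu(0)+1)E\le3nN\,Q^{20}\le N(3n/\theta)^{121n\delta}.
\]
Now (F4) gives the stated representation of $-1$.

For general $I$, each of the finitely many minimal primes over $I$ satisfies (iii). So each contains a polynomial $1+g$ with $g$ in the $\N$-span of the $b_k$. Some power of the product of these polynomials lies in $I$, and by (F2) it has the same form. Hence $-1\in R_+(\alpha)$. \qed

\paragraph{Lower bounds.} Let $n=1$. For $\alpha=N-\frac12$, the variety misses $\Omega(N,1)$, and $b_k(\alpha)>0$ for $k\le N$. So a representation of $-1$ has degree greater than $N$. Next take $\alpha\in\Q(\sqrt{-1})$ with a fixed argument in $(\theta,2\theta)$ and sufficiently large modulus. Then $\delta=2$, the variety misses $\Omega(1,\theta)$, and $\re b_k(\alpha)>0$ for $k\le\pi/(4\theta)$. So the degree must exceed $\pi/(4\theta)$.

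\section{Proof of Theorem \ref{B}}

The arithmetic part is an approximation argument of a kind familiar from the theory of integer-valued polynomials \cite{CC}. It uses the $p$-adic Stone--Weierstrass theorem \cite{Ka}: polynomials are uniformly dense among the continuous functions $\Z_p^n\to\Q_p$.

\begin{lemma}\label{padic}
If $f$ is locally integral, there is $\chi\in1+I$ with $\chi f\in\Int(\Z^n)$.
\end{lemma}

\begin{proof}
Choose generators $h_1,\dots,h_s\in\Z[x]$ of $I$ and an integer $q\ge1$ with $qf\in\Z[x]$. For $p\mid q$, the set $Y_p=\{z\in\Z_p^n:f(z)\notin\Z_p\}$ is compact and open, and it misses $V(\Z_p)$. Partition it into finitely many compact open sets, on each of which some $h_j$ has no zero. Using $1/h_j$ on such a set, we obtain continuous functions $\psi_{j,p}:\Z_p^n\to\Q_p$ with $\sum_j\psi_{j,p}h_j=\mathbf 1_{Y_p}$.

The ring $\Z[1/q]$ is dense in $\prod_{p\mid q}\Q_p$. Together with Stone--Weierstrass, this gives $g_j\in\Z[1/q][x]$ such that $g_j-\psi_{j,p}$ maps $\Z_p^n$ into $q\Z_p$ for every $p\mid q$. Put $\chi=1-\sum g_jh_j$. For $p\mid q$ we have
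\[
\chi f=(1-\mathbf 1_{Y_p})f-\sum_j\frac{g_j-\psi_{j,p}}{q}\,h_j\,(qf)
\]
on $\Z_p^n$, and every term takes values in $\Z_p$. For $p\nmid q$, the coefficients of $\chi f$ lie in $\Z_p$. Hence $\chi f$ is integer-valued.
\end{proof}

\begin{proof}[Proof of (a)]
Local integrality depends only on the class of $f$ modulo $I$. Each $b_k$ maps $\Z_p^n$ into $\Z_p$, so the condition is necessary. It is sufficient by Lemma~\ref{padic} and (F1), since $(\chi f)(\alpha)=f(\alpha)$.
\end{proof}

\begin{proof}[Proof of (b)]
The set $\Lambda$ is closed downwards, so $b_k$ vanishes on $\Lambda$ when $k\notin\Lambda$. Together with (F1), this shows that $I_\Lambda$ is the $\Q$-span of the $b_k$ with $k\notin\Lambda$.

Let $k\notin\Lambda$. By Lemma~\ref{X}(c) and Theorem~\ref{A}, $-1\in R_+(\alpha-k)$. Multiplying by $b_k(\alpha)$ and using (F3) gives $-b_k(\alpha)\in R_+(\alpha)$.

Now let $f\in I+I_\Lambda$ be locally integral. Changing $f$ modulo $I$, we may assume $f\in I_\Lambda$. With $\chi$ as in Lemma~\ref{padic}, we have $\chi f\in I_\Lambda\cap\Int(\Z^n)$. So $\chi f$ is an integer combination of the $b_k$ with $k\notin\Lambda$. Hence $\pm f(\alpha)\in R_+(\alpha)$.

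Conversely, suppose $f\equiv g$ and $-f\equiv g'$ modulo $I$, where $g$ and $g'$ are $\N$-combinations of the $b_k$. Then $g+g'$ vanishes along a witness for any $m\in X$. By Lemma~\ref{X}(d), no $b_k$ with $k\le m$ occurs in $g$. So $g\in I_\Lambda$. Finally, $f$ is locally integral by (a).
\end{proof}

\begin{proof}[Proof of (c)]
Suppose that $f$ is locally integral and satisfies \eqref{cong}. Then (b) applies to $f-\sum a_kb_k$, so $f(\alpha)\in R_+(\alpha)$.

For the converse, choose a finite set $Y\subset X$ such that every element of $\Lambda$ lies below an element of $Y$. Lemma~\ref{X}(b) provides one. For $m\in Y$, the function $T\mapsto\inf\{\|z\|:z\in W_m(T)\}$ on $[1,\infty)$ is semialgebraic. It therefore has at most polynomial growth \cite[\S2.6]{BCR}. So there is an integer $c\ge1$ such that, for each $m\in Y$,
\begin{equation}\label{growth}
\text{for all large $T$ there is $z(T)\in W_m(T)$ with $\|z(T)\|\le T^c$.}
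\end{equation}
Let $C$ be the maximum of $c$ and the numbers $\sum_{i:\,m_i<\infty}m_i$ for $m\in Y$.

Suppose $f\equiv\sum a_kb_k\pmod I$ with $a_k\in\N$. Let $k\in\Lambda$ have $a_k>0$, and choose $m\in Y$ with $k\le m$. Evaluate at $z(T)$. By Lemma~\ref{X}(d), every term has nonnegative real part for large $T$. Since $|z_i(T)|\ge T$ when $m_i=\infty$, the same lemma gives $c'>0$ with
\[
\re f(z(T))\ge c'\,T^{\sum_{i:\,m_i=\infty}k_i}\qquad\text{for large }T.
\]
But $|f(z(T))|=O(T^{c\deg f})$. So $\sum_{i:\,m_i=\infty}k_i\le c\deg f$, and therefore $|k|\le C(1+\deg f)$. The terms with $k\notin\Lambda$ lie in $I_\Lambda$, so \eqref{cong} holds. Local integrality follows from (a).
\end{proof}

\section{Proof of Theorem \ref{Cc}}

We use the decidability of the first-order theory of $\R$ \cite{T}, of the valued field $\Q_p$ uniformly in $p$ \cite{AK}, and of systems of linear equations over $\N$.

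For a given $m\in\Nb^n$, the statement $m\in X$ says that $W_m(T)\ne\emptyset$ for all $T\ge1$. This is a first-order sentence over $\R$, so it is decidable. For a given integer $T$, the set $\N\cup\Sigma_T=\{0,\dots,T-1\}\cup\Sigma_T$ is semialgebraic.

For a finite set $Y\subset\Nb^n$, let $\Lambda_Y$ be the set of $k\in\N^n$ lying below an element of $Y$. Let $F_Y$ be the set of minimal elements of $\N^n\setminus\Lambda_Y$. If all finite coordinates in $Y$ are at most $H\in\N$, then $F_Y\subset\{0,\dots,H+1\}^n$. So $F_Y$ is computable.

Search through all pairs consisting of a finite set $Y$, possibly empty, and an integer $T\geq1$, until
\[
Y\subset X\qquad\text{and}\qquad(V-k)\cap(\N\cup\Sigma_T)^n=\emptyset\ \text{ for all }k\in F_Y .
\]
Both conditions are decidable. By Lemma~\ref{X}, they hold when $Y$ is the set of maximal elements of $X$ and $T$ is large, so the search stops. When it stops, the first condition gives $\Lambda_Y\subset\Lambda$ and the second gives $F_Y\cap\Lambda=\emptyset$. Hence $\Lambda=\Lambda_Y$. By Theorem~\ref{A}, $R_+(\alpha)$ is a ring exactly when $Y=\emptyset$.

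For fixed $c$, statement \eqref{growth} is first-order. So we find a suitable $c$, and hence $C$, by trying $c=1,2,\dots$.

It remains to test the two conditions of Theorem~\ref{B}(c). Local integrality can fail only at the finitely many primes dividing a denominator of $f$. At each of them it is a first-order sentence over $\Q_p$. By (F3), the ideal $I_\Lambda$ is generated by the $b_k$ with $k\in F_Y$. Reduction modulo a Gr\"obner basis of $I+I_\Lambda$ then turns \eqref{cong} into a finite system of linear equations in finitely many unknowns $a_k\in\N$. \qed

\section{Proof of Theorem \ref{D}}

\emph{The upper bound.} Let $P$ be the monic minimal polynomial of $\alpha$. The roots of $P(N+y)$ have negative real part. So its monic irreducible factors over $\R$ have positive coefficients, and all $d+1$ coefficients of $P(N+y)$ are positive. By (F2), and because $y^l$ contains the term $l!\,b_l(y)$, we have $P(N+y)=\sum_{l=0}^dc_lb_l(y)$ with every $c_l>0$. Put $y=\alpha-N$ and multiply by $b_N(\alpha)$. By (F3),
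\[
\sum_{l=0}^dc_l\binom{N+l}{N}b_{N+l}(\alpha)=0 .
\]
All coefficients in this relation are positive. So the nonnegative rational combinations of $b_N(\alpha),\dots,b_{N+d}(\alpha)$ fill their $\Q$-span. By (F3) this span is $b_N(\alpha)\Q(\alpha)$, which equals $\Q(\alpha)$ because $\alpha\notin\N$. By (F4), for $D\ge N+d$ the $\N$-span of $b_0(\alpha),\dots,b_D(\alpha)$ contains the negative of each generator.

\medskip\noindent\emph{Sharpness.} Let $\beta=2^{1/d}-3$. It has degree $d$, and its conjugates $\beta_1,\dots,\beta_d$ have negative real part. Put $\alpha=N+\varepsilon\beta$ with $\varepsilon>0$ small and rational. The conjugates of $\alpha$ have real part in $(N-1,N)$. So $\alpha\notin\N$, and $\alpha$ has the prescribed $N$ and $d$.

Define a $\Q$-linear map $\lambda:\Q(\alpha)\to\Q$ by
\[
\lambda\bigl(b_N(\alpha)g(\alpha)\bigr)=g(N)\qquad(g\in\Q[x],\ \deg g<d).
\]
Then $\lambda(b_N(\alpha))=1$, and (F3) gives $\lambda(b_k(\alpha))=0$ for $N<k<N+d$. For $k<N$, the rational function $r_k=b_k/b_N$ is regular at $N$, with value $\binom Nk$. Lagrange interpolation at the conjugates of $\alpha$ gives
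\[
\lambda(b_k(\alpha))=\sum_{j=1}^dr_k(N+\varepsilon\beta_j)\prod_{i\ne j}\frac{\beta_i}{\beta_i-\beta_j}.
\]
The products do not depend on $\varepsilon$ and have sum $1$. So $\lambda(b_k(\alpha))\to\binom Nk>0$ as $\varepsilon\to0$. For small $\varepsilon$, the map $\lambda$ is therefore nonnegative on $b_0(\alpha),\dots,b_{N+d-1}(\alpha)$, while $\lambda(-1)<0$. Hence $-1$ is not in their $\N$-span. \qed

\end{document}
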